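\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{prop}{\sc Proposition}
\newtheorem{cor}{\sc Corollary}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{fact}{\sc Fact}
\newtheorem{defn}{\sc Definition}
\newtheorem{step}{\sc Step}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{\bf Equity in auction design with unit-demand agents: how much income effect is needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller assigns $m$ heterogeneous objects to $n\ge m$ agents, each of whom can receive at most one. Kazumura, Mishra, and Serizawa (2026) show that if $n>m$ and all classical preferences are admissible, then strategy-proofness, individual rationality, equal treatment of equals, no wastage, and no subsidy characterize the minimum Walrasian equilibrium price mechanism. We give a necessary and sufficient condition for this characterization on every domain in which valuations can vary freely. It holds as soon as the quasilinear domain is enlarged by one arbitrarily small income effect on one object. On the quasilinear domain itself it holds if and only if $m\le2$ or $n\le m+1$, and for all $n\ge m$ the axioms force the Vickrey--Clarke--Groves outcome at almost every profile.
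\end{abstract}

\section{Introduction}

A public seller of licenses or development rights is expected to treat identical bidders alike. It is useful to know how far this obligation restricts her choice of auction. We study the question for heterogeneous objects and unit-demand agents whose preferences may exhibit income effects.

Call a mechanism \emph{desirable} if it is strategy-proof and individually rational, treats equal agents equally, sells every object, and subsidizes nobody. The minimum Walrasian equilibrium price (MWEP) mechanism is desirable. \citet{KMS26} prove that it is the only desirable mechanism when there are more agents than objects and every classical preference is admissible. Their proof uses income effects larger than all the valuations at the profile under study. Some income effect is needed in general, because other desirable mechanisms exist on the quasilinear domain \citep{Tierney19}. They leave open what happens on smaller domains, and name the quasilinear and positive income effect domains in particular.

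We find that the size of the income effects is irrelevant. Say that a cut in all prices is \emph{invisible} if no agent who wanted exactly one object before the cut abandons it afterwards. Suppose that valuations can vary freely in the domain, $m\ge3$, and $n\ge m+2$. Then the MWEP mechanism is the only desirable mechanism if and only if no price cut is invisible. Theorem~\ref{main} states this result and settles all other values of $n\ge m$ as well.

One consequence is that the characterization holds on every domain containing the quasilinear preferences and one perturbation of them, however small (Corollary~\ref{small}). The theorem of \citet{KMS26} is a special case. We also determine the market sizes for which the characterization holds on the two domains that they name (Corollary~\ref{two}).

Where the characterization fails, it fails only at ties. A desirable mechanism can depart from the MWEP mechanism only if some valuation exactly equals a price determined by other agents (Theorem~\ref{ties}). With quasilinear preferences, such profiles form a closed set of measure zero.

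\section{Related literature}

Efficiency characterizes the MWEP mechanism, together with strategy-proofness, individual rationality, and no subsidy. See \citet{Holm79} for quasilinear preferences, and \citet{MS15} and \citet{WSS25} for classical preferences.

Equity characterizations are due to \citet{Sakai13} for one object and to \citet{AS12} for identical objects and quasilinear preferences. The latter uses anonymity, which is stronger than equal treatment of equals. \citet{Adachi14} and \citet{Tierney19} obtain characterizations by adding a continuity axiom. \citet{KMS20} show that the MWEP mechanism maximizes ex-post revenue among desirable mechanisms, and \citet{SS23} extend this to any number of objects.

The closest work is \citet{KMS26}. We take two ideas from their proof. One is to replace agents, one at a time, by agents who care about two objects. The other is to finish by copying the preference of an unassigned agent. Our Lemma~\ref{dom} is a version of the welfare bound of \citet{KMS20}. Our Proposition~\ref{build} extends Tierney's example, which \citet{KMS20} reproduce and use for positive income effects. The description of the MWEP mechanism by personal price menus is due to \citet{AJM16}.

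\section{Model and definitions}

The set of agents is $N=\{1,\dots,n\}$ and the set of real objects is $M=\{1,\dots,m\}$, where $n\ge\max\{m,2\}$ and $m\ge1$. Let $L=M\cup\{0\}$, where $0$ is the null object. A bundle $(a,t)\in L\times\mathbb R$ consists of an object and a payment.

\subsection{Preferences and domains}

A preference $R_i$ is a complete and transitive relation on bundles, with strict part $P_i$ and indifference $I_i$. It is {\bf classical} if it is continuous, a lower payment for the same object is strictly better, $(a,t)\,P_i\,(0,t)$ for all $a\in M$ and all $t$, and for every bundle $z$ and every $a\in L$ there is a payment $V^{R_i}(a,z)$ with $(a,V^{R_i}(a,z))\,I_i\,z$. A {\bf domain} $\cR$ is a nonempty set of classical preferences. We write $\cR^C$ for the set of all of them and $\cR^Q$ for the quasilinear ones.

A {\bf cost profile} is a list $c=(c_a)_{a\in M}$ of increasing bijections of $\mathbb R_+$. A preference has the {\bf form} $(v,c)$, where $v\in\mathbb R^M_{++}$, if it is represented on $(M\times\mathbb R_+)\cup\{(0,0)\}$ by
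\[
u(a,t)=v_a-c_a(t),\qquad u(0,0)=0.
\]
Our axioms will rule out all other bundles. The vector $v$ describes what the objects are worth, and $c$ describes the income effects.

\begin{defn}
A domain {\bf contains the family $c$} if it includes a preference of the form $(v,c)$ for every $v\in\mathbb R^M_{++}$. It is {\bf valuation-complete} if each of its members has a form $(v,c)$ for some family $c$ that it contains.
\end{defn}

The domain $\cR^Q$ is valuation-complete, with $c_a(t)=t$. So is $\cR^C$, because every classical preference has a form and $\cR^C$ contains every family.\footnote{For the first claim, take $u(z)=-V^{R_i}(0,z)$, $v_a=u(a,0)$, and $c_a(t)=v_a-u(a,t)$. For the second, put $c_a(t)=t$ for $t<0$ and $u(0,t)=\min_a(v_a-c_a(t))-\min_av_a$.} Unions of valuation-complete domains are valuation-complete.

\subsection{Mechanisms}

An {\bf assignment} gives each agent an element of $L$, with no real object given twice. A {\bf mechanism} $f$ on $\cR^n$ selects, for each profile $R$, an assignment and a payment for each agent. Agent $i$'s bundle is $f_i(R)$.

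\begin{defn}
A mechanism $f$ is {\bf desirable} if the following hold at every $R\in\cR^n$.
\begin{enumerate}
\item {\bf Strategy-proofness:} $f_i(R)\,R_i\,f_i(R_i',R_{-i})$ for all $i$ and all $R_i'\in\cR$.
\item {\bf Individual rationality (IR):} $f_i(R)\,R_i\,(0,0)$ for all $i$.
\item {\bf Equal treatment of equals (ETE):} $R_i=R_j$ implies $f_i(R)\,I_i\,f_j(R)$.
\item {\bf No wastage (NW):} every real object is assigned.
\item {\bf No subsidy (NS):} every payment is nonnegative.
\end{enumerate}
\end{defn}

No wastage requires $n\ge m$, so we cover every market in which the axioms can be met.

\section{When the MWEP mechanism is characterized}

A {\bf price vector} is a vector $p\in\mathbb R^L_+$ with $p_0=0$. The demand set $D(R_i,p)$ consists of the objects $a\in L$ for which $(a,p_a)$ is best. For a set $S$ of agents, a {\bf demand assignment} at $p$ gives each member of $S$ an object that she demands. The vector $p$ is {\bf Walrasian} for $R_S$ if some demand assignment leaves only zero-priced objects unassigned.

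Walrasian price vectors exist, and there are a smallest one, $p^{\min}(R_S)$, and a largest one, $\pi(R_S)$ \citep{DG85}. Let $Z^{\min}(R)$ be the set of Walrasian allocations at the prices $p^{\min}(R)$. An {\bf MWEP mechanism} selects an element of $Z^{\min}(R)$ at every $R$. All such mechanisms give the same welfare, and we speak of \emph{the} MWEP mechanism. It is strategy-proof \citep{DG85} and satisfies the other four axioms. On $\cR^Q$ it is the Vickrey--Clarke--Groves (VCG) mechanism.

\begin{defn}
A {\bf discount} is a pair $(p,q)$ of price vectors with $q_a<p_a$ for all $a\in M$. It is {\bf invisible} on $\cR$ if, for all $R_i\in\cR$ and $b\in M$,
\[
D(R_i,p)=\{b\}\quad\Longrightarrow\quad b\in D(R_i,q).
\]
\end{defn}

On a valuation-complete domain this is easy to check. A discount is invisible exactly when $c_a(p_a)-c_a(q_a)$ is independent of $a$ for every family $c$ in the domain (Lemma~\ref{uniform}).

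\begin{theorem}\label{main}
Let $\cR$ be valuation-complete. The MWEP mechanism is the only desirable mechanism on $\cR^n$ if and only if at least one of the following holds.
\begin{enumerate}
\item[(i)] $m=1$ or $n\le m+1$.
\item[(ii)] No discount is invisible on $\cR$.
\item[(iii)] $m=2$, and for every discount $(p,q)$ invisible on $\cR$, at most two preferences $R_i\in\cR$ satisfy $D(R_i,p)=L$.
\end{enumerate}
Under (i) or (ii), the MWEP mechanism is also the only desirable mechanism on every domain that includes $\cR$.
\end{theorem}

All proofs are in the appendix. We first apply the theorem to small income effects.

\begin{cor}\label{small}
Let $h:\mathbb R_+\to\mathbb R_+$ be continuous and strictly increasing with $h(0)=0$. Put $c_1(t)=t+h(t)$ and $c_a(t)=t$ for $a\ne1$. On every domain that includes $\cR^Q$ and contains the family $c$, the MWEP mechanism is the only desirable mechanism.
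\end{cor}

For example, with $h(t)=\eps(1-e^{-t})$, every utility function in the added family is within $\eps$ of a quasilinear one at all nonnegative payments.

Next, let $\cR^+$ be the domain of preferences with {\bf positive income effects}: if $(a,t)\,I_i\,(b,t')$ and $t<t'$, then $(b,t'-\delta)\,P_i\,(a,t-\delta)$ for all $\delta>0$.

\begin{cor}\label{two}
The MWEP mechanism is the only desirable mechanism
\begin{enumerate}
\item[(a)] on $\cR^Q$ if and only if $m\le2$ or $n\le m+1$;
\item[(b)] on $\cR^+$ if and only if $m=1$ or $n\le m+1$.
\end{enumerate}
\end{cor}

Our second theorem limits the other desirable mechanisms when they exist.

\begin{theorem}\label{ties}
Let $\cR$ contain at least one family, and let $f$ be desirable on $\cR^n$. If $f(R)\notin Z^{\min}(R)$, then there are distinct agents $i,l$ and an object $y\in M$ with
\[
V^{R_l}(y,(0,0))=\pi_y(R_{N\setminus\{i,l\}}).
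\]
In particular, every desirable mechanism on $(\cR^Q)^n$ selects a VCG outcome outside a closed set of valuation profiles of Lebesgue measure zero.
\end{theorem}

One might hope that the criterion in Theorem~\ref{main} is correct on every domain that includes $\cR^Q$. It is not, so valuation-completeness cannot simply be dropped.

\begin{prop}\label{sharp}
Let $m\ge4$ and $n=m+3$. There is a domain including $\cR^Q$ on which no discount is invisible, but on which some desirable mechanism is not an MWEP mechanism.
\end{prop}

\section{Connection to earlier characterizations}

The domain $\cR^C$ contains both families in Corollary~\ref{small}. The corollary therefore gives Theorem~1 of \citet{KMS26}, and extends it to $n=m$. Their conclusion that desirable mechanisms are Pareto efficient carries over to all the cases of Theorem~\ref{main}.

Corollary~\ref{two}(a) shows that a counterexample on the quasilinear domain needs at least three objects and five agents. With two objects, or with $n\le m+1$, equal treatment of equals and no wastage can replace efficiency in the characterization of \citet{Holm79}. Neither anonymity nor continuity is needed in these cases.

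Theorem~\ref{ties} sharpens the revenue comparison of \citet{KMS20}. Their inequality is an equality at every profile without a tie. On $\cR^Q$, all desirable mechanisms raise the same expected revenue under any prior with a density.

\section{Outline of the proof of Theorem \ref{main}}

A strategy-proof mechanism offers each agent $i$ a menu of prices that depends only on $R_{-i}$. For the MWEP mechanism this menu is $\pi(R_{-i})$. The menu $q$ of any desirable mechanism satisfies $q\le\pi(R_{-i})$. We call $i$ \emph{favored} if the two differ.

Consider a version of Tierney's example. Four quasilinear agents have valuations $(2,2,2)$, $(1,2,2)$, $(2,1,2)$, and $(2,2,1)$ for three objects. The MWEP mechanism offers a fifth agent the prices $(2,2,2)$. If she is quasilinear, we can offer her $(1,1,1)$ instead. Her ranking of the objects does not change, and the other four are willing to buy whatever she leaves.

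Now give her a small income effect, so that she wants object 2 at the high prices and object 1 at the low ones. She takes object 1. Her report also raises the MWEP price of object 2 for the others above their valuations. Object 2 must still be sold, so somebody else is favored.

The proof repeats this move. The fifth agent becomes an edge joining objects 1 and 2. If the next favored agent's price cut is visible, she becomes an edge joining a third object, and so on. The edges form a growing tree. Once the tree spans $M$, copying the preference of an unassigned agent produces $m+1$ winners, which is impossible. So the process must stop earlier, at an invisible discount.

\section{Conclusion}

The equity characterization of the MWEP mechanism does not rest on large income effects. In markets with $m\ge3$ and $n\ge m+2$, and with freely varying valuations, it requires exactly that every price cut change some agent's choice of object. Two questions remain open. We do not list all desirable mechanisms at the profiles with ties. Nor do we have an exact criterion for arbitrary domains, and Proposition~\ref{sharp} shows that it would have to differ from ours.

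\appendix
\section{Proofs}

\subsection{Preliminaries}

A price vector is {\bf feasible} for $R_S$ if it admits a demand assignment. It is {\bf slack} if, for every real object, some demand assignment leaves that object unassigned. By Hall's theorem, $p$ is slack if and only if, for every nonempty $X\subseteq M$, fewer than $|X|$ agents have $D(R_j,p)\subseteq X$.

We use the following properties, which hold for any numbers of agents and objects. Part (b) is in Theorem~2 of the preprint version of \citet{AJM16}. For part (c), see also \citet{MT10} and \citet{MS15}.

\begin{fact}[\citealp{AJM16}]\label{fact}
\leavevmode
\begin{enumerate}
\item[(a)] $\pi(R_S)$ is slack for $R_S$.
\item[(b)] $p^{\min}(R)\le\pi(R_{-i})$, with equality at the object that $i$ receives in any allocation in $Z^{\min}(R)$.
\item[(c)] If $X\subseteq M$ is nonempty and all its objects have positive prices in $p^{\min}(R)$, then more than $|X|$ agents demand an object of $X$ at $p^{\min}(R)$.
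\end{enumerate}
\end{fact}

By (a), $\pi(R_{-i})$ is feasible for $(R_i,R_{-i})$ whatever $R_i$ is. By (b), an MWEP allocation gives each agent $i$ a best bundle at the prices $\pi(R_{-i})$.

\begin{lemma}\label{price}
If a demand assignment for $R_S$ at $p$ leaves $z\in M$ unassigned, then $p_z\ge\pi_z(R_S)$. Hence $\pi(R_S)$ lies below every slack vector, and it is the only vector that is both Walrasian and slack. If some agents have forms with fixed cost profiles, then $\pi(R_S)$ is continuous in their valuations.
\end{lemma}

\begin{proof}
Let $\pi=\pi(R_S)$ and $Y=\{y\in M:p_y<\pi_y\}$. A Walrasian assignment at $\pi$ gives the objects of $Y$ to $|Y|$ agents. At $p$ these agents demand only objects of $Y$. So every demand assignment at $p$ uses all of $Y$, and $z\notin Y$. The second claim follows from this and Fact~\ref{fact}(a).

For continuity, note that $\pi$ stays bounded as the valuations converge. There are finitely many assignments, so every limit point is Walrasian and slack for the limit profile. It therefore equals $\pi$ of that profile.
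\end{proof}

Call a pair of price vectors $(p,q)$ {\bf uniform} for $c$ if $\Delta_a=c_a(p_a)-c_a(q_a)$ is the same for all $a\in M$.

\begin{lemma}\label{uniform}
A discount that is invisible on $\cR$ is uniform for every family contained in $\cR$. The converse holds if $\cR$ is valuation-complete.
\end{lemma}

\begin{proof}
Suppose $\Delta_a>\Delta_b$. Take $0<\eps<\Delta_a-\Delta_b$ and
\begin{equation}\label{link}
v_a=c_a(p_a)+2,\qquad v_b=c_b(p_b)+2+\eps,\qquad v_z=1\quad(z\in M\setminus\{a,b\}).
\end{equation}
A preference of the form $(v,c)$ demands only $b$ at $p$ and only $a$ at $q$. Conversely, a uniform discount raises the utility of all real objects by the same positive amount.
\end{proof}

From here through Section~\ref{unique}, $\cR$ contains at least one family and $f$ is desirable on $\cR^n$. Where no family is specified, $c$ is any family in $\cR$. By IR and NS, an agent without a real object receives $(0,0)$.

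\begin{lemma}\label{dom}
If $p$ is feasible for $R$, then $f_j(R)\,R_j\,(x,p_x)$ for all $j\in N$ and $x\in L$.
\end{lemma}

\begin{proof}
Let $\mu$ be a demand assignment at $p$, and write $z_j(\eta)=(\mu(j),p_{\mu(j)}+\eta)$. If the lemma fails, there are $i_1$ and $\eta_1>0$ with $z_{i_1}(\eta_1)\,P_{i_1}\,f_{i_1}(R)$. By continuity, choose $\eta_2,\dots,\eta_{n+1}>0$ in turn so that
\[
z_j(\eta_{k+1})\,P_j\,(x,p_x+\eta_k/2)\qquad\text{for all }j\in N,\ x\in M.
\]
Take $\eps>0$ smaller than $c_x(p_x+\eta_k/2)$ and $c_x(p_x+\eta_k)-c_x(p_x+\eta_k/2)$ for all $x\in M$ and all $k$.

We replace preferences one at a time. Suppose that those of $i_1,\dots,i_{k-1}$ have been replaced, and that $i_k$ has her original preference and strictly prefers $z_{i_k}(\eta_k)$ to her current bundle. By IR, $x=\mu(i_k)$ is a real object. Give her the form $(v,c)$ with $v_x=c_x(p_x+\eta_k)$ and $v_y=\eps$ for $y\ne x$.

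She does not now receive $x$. Otherwise she would pay at most $p_x+\eta_k$ by IR, and this report would be profitable for her original preference. By NW, $x$ goes to another agent $j$, at some payment $t$.

Suppose $t<p_x+\eta_k/2$, and let $j$ copy the new preference of $i_k$. Strategy-proofness gives $j$ a utility above $\eps$, and ETE gives $i_k$ the same. By NS, both must receive $x$, which is impossible. So $t\ge p_x+\eta_k/2$.

The agents $i_1,\dots,i_{k-1}$ value $x$ at $\eps$, so by IR $j$ is not among them. Thus $j$ has her original preference and strictly prefers $z_j(\eta_{k+1})$ to $(x,t)$. Put $i_{k+1}=j$. Continuing, we obtain $n+1$ distinct agents, a contradiction.
\end{proof}

Fix $i$ and $R_{-i}$, and let $\pi=\pi(R_{-i})$. Suppose $i$ reports the form $(v,c)$ with $v_x=c_x(\pi_x)+2$ and all other values $1$. By Lemma~\ref{dom}, she receives $x$ at a payment $q_x\le\pi_x$. By strategy-proofness, she pays $q_x$ whenever she receives $x$. Put $q_0=0$. Then $0\le q\le\pi$, and $i$ always receives a best bundle at the prices $q$. We call $q$ her {\bf menu}, and say that she is {\bf favored} if $q\ne\pi$. This depends only on $i$ and $R_{-i}$.

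\begin{lemma}\label{menu}
If no agent is favored at $R$, then $f(R)\in Z^{\min}(R)$.
\end{lemma}

\begin{proof}
Let $p=p^{\min}(R)$, $\pi=\pi(R_{-i})$, and $f_i(R)=(x,\pi_x)$. Let $y$ be $i$'s object in some MWEP allocation. Fact~\ref{fact}(b) gives $p_y=\pi_y$ and $p_x\le\pi_x$, so
\[
(x,\pi_x)\ R_i\ (y,p_y)\ R_i\ (x,p_x)\ R_i\ (x,\pi_x).
\]
Hence $\pi_x=p_x$ and $x\in D(R_i,p)$. This holds for every $i$, and NW completes the proof.
\end{proof}

\subsection{A favored agent requires a tie}

\begin{lemma}\label{count}
Let $n>m$, and let $i$ be favored at $R_{-i}$. Then at least $m+1$ other agents demand a real object at $\pi=\pi(R_{-i})$.
\end{lemma}

\begin{proof}
Every real object has a positive price in $\pi$. Otherwise none of the $n-1\ge m$ other agents would demand $0$, contrary to slackness. Let $H$ be the $m$ agents who hold real objects in a Walrasian assignment for $R_{-i}$ at $\pi$.

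Choose $x$ and $s$ with $q_x<s<\pi_x$. Let $R_i$ have the form $(v,c)$ with $v_x=c_x(s)$, and with the other values so small that $i$ demands only $x$ at $q$ and only $0$ at $\pi$. Let $p=p^{\min}(R)\le\pi$ and $X=\{y\in M:p_y=\pi_y\}$.

If $X$ is empty, Lemma~\ref{dom} makes every agent in $H$ strictly better off than at $(0,0)$. These agents and $i$ all receive real objects, which is impossible.

So $X\ne\emptyset$. By Fact~\ref{fact}(c), at least $|X|+1$ agents demand an object of $X$ at $p$. They demand it at $\pi$ too, and $i$ is not among them. The $m-|X|$ members of $H$ who hold objects outside $X$ are not among them either, because their objects are strictly cheaper at $p$. Together these are at least $m+1$ agents.
\end{proof}

\subsection{A favored agent requires an invisible discount}\label{unique}

\begin{prop}\label{tree}
Suppose some agent is favored at some profile. Then $m\ge2$, and there is an agent $i$, favored at some $R_{-i}$ with menu $q$, such that $(\pi(R_{-i}),q)$ is a discount that is uniform for every family in $\cR$. If $m=2$, this is true of every favored agent at every profile.
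\end{prop}

Fix a profile $\hat R$ at which some agent is favored, and define the finite set
\[
\Omega=\{0\}\cup\{V^{\hat R_l}(y,(0,0)):l\in N,\ y\in M\}.
\]
A {\bf configuration} consists of an agent $i$, a set $F\subseteq N\setminus\{i\}$ of {\bf links}, and a profile $R_{-i}$. The agents outside $F\cup\{i\}$ are {\bf outsiders} and have their preferences in $\hat R$. Each link $j$ has a form from some family in $\cR$, and is associated with a pair $e_j$ of real objects. We require:
\begin{enumerate}
\item[(C1)] The pairs $e_j$ are the edges of a tree on a set $C\subseteq M$ with $|C|=|F|+1$.
\item[(C2)] With $\pi=\pi(R_{-i})$, each link $j$ satisfies $(x,\pi_x)\,P_j\,(z,0)$ for all $x\in e_j$ and $z\in L\setminus e_j$.
\item[(C3)] At any price vector at which each link $j$ is indifferent between the two objects of $e_j$, at most one object of $C$ has its price in $\Omega$.
\end{enumerate}

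We use three observations repeatedly. First, (C2) and slackness give $D(R_j,\pi)=e_j$ for each link $j$. Second, by (C2), NS, and Lemma~\ref{dom}, each link receives an object of her edge, whatever $i$ reports. Third, if the links hold distinct objects of their edges and $w\in C$ is left over, then each holds the endpoint farther from $w$.

The favored agent at $\hat R$ gives a configuration with $F=\emptyset$ and $C=\{1\}$. Among the configurations in which $i$ is favored, choose one with $|F|$ largest. Let $q$ be $i$'s menu and $\pi=\pi(R_{-i})$.

\begin{step}\label{s1}
$C\ne M$.
\end{step}

\begin{proof}
Suppose $C=M$. The $m-1$ links demand only real objects at $\pi$, so slackness implies that every outsider demands $0$. In a Walrasian assignment at $\pi$, the links leave one object $r$. Either $\pi_r=0$, or $r$ is held by an outsider $l$ with $V^{R_l}(r,(0,0))=\pi_r$. In both cases $\pi_r\in\Omega$. By (C3), every other real object has a positive price in $\pi$, and every outsider strictly prefers $(0,0)$ to buying it. Choose $x$ with $q_x<\pi_x$.

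{\sc Case 1:} $x=r$. Then $\pi_r>0$, so the outsider $l$ exists. Let $i$ report $R_l$. She is strictly better off than at $(0,0)$, and so is $l$ by ETE. Together with the links, $m+1$ agents receive real objects, a contradiction.

{\sc Case 2:} $x\ne r$. Let $e_j=\{r',r\}$ be the last edge on the path from $x$ to $r$. Let $W$ be the part of the tree that contains $x$ when $e_j$ is deleted. Starting from $\pi$, lower the price of $x$ slightly, and adjust the other prices in $W$ so that the links inside $W$ stay indifferent. All prices in $W$ fall continuously. We obtain vectors $p^1$ and $p^2$ that equal $\pi$ outside $W$ and satisfy $0<p^2_y<p^1_y<\pi_y$ for $y\in W$. We take them so close to $\pi$ that $p^2_x>q_x$ and every outsider demands $0$ at both.

Let $i$ report the form $(v,c)$ with $v_x=c_x(p^1_x)$ and all other values $\eta$, where
\[
0<\eta<c_x(p_x^1)-c_x(p_x^2)\qquad\text{and}\qquad \eta<c_y(p^1_y)\ \text{ for all }y\in M\setminus\{r\}.
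\]
She receives $x$. The links therefore hold the endpoints farther from $x$, and $j$ receives $(r,t)$ for some $t\ge0$.

The vector $p^1$ is feasible for this profile. Give each link the endpoint farther from $r$, give the outsiders $0$, and give $i$ whichever of $r$ and $0$ she prefers. Lemma~\ref{dom} yields
\[
(r,t)\ R_j\ (r',p^1_{r'})\ P_j\ (r,\pi_r).
\]
So $t<\pi_r$. In particular $\pi_r>0$, and the outsider $l$ exists.

Now let $j$ report $R_l$. Since $(r,t)\,P_l\,(0,0)$, strategy-proofness and ETE imply that $j$ and $l$ both receive real objects. The vector $p^2$ is feasible for the new profile. Give $x$ to $i$, give the links inside $W$ the endpoints farther from $x$, give the links outside $W$ the endpoints farther from $r$, and give $0$ to $j$ and the outsiders. By Lemma~\ref{dom}, $i$ and the $m-2$ links other than $j$ are strictly better off than at $(0,0)$. Again $m+1$ agents receive real objects, a contradiction.
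\end{proof}

Now suppose, for contradiction, that $(\pi,q)$ is not uniform for some family $c$ in $\cR$. Put $\Delta_z=c_z(\pi_z)-c_z(q_z)$. By Step~\ref{s1}, some object of $C$ and some object $y\in M\setminus C$ have different values of $\Delta$. Name these two objects $a$ and $b$, so that $\Delta_a>\Delta_b$.

For $\eps\ge0$, let $R_i^\eps$ have the form \eqref{link} with $p=\pi$, and put $R^\eps=(R_i^\eps,R_{-i})$. Let $e_i=\{a,b\}$, $F'=F\cup\{i\}$, and $C'=C\cup\{y\}$. The edges of $F'$ form a tree on $C'$. Let $B$ be whichever of $C$ and $\{y\}$ contains $b$.

For $X\subseteq M$, let $A(X)=\{j\in N:D(R^0_j,\pi)\subseteq X\}$. Call a nonempty set $X$ {\bf tight} if $|A(X)|\ge|X|$. Since $\pi$ is slack for $R_{-i}$, we always have $|A(X)|\le|X|$, and every tight set contains $a$ and $b$. If $X$ and $X'$ are tight, then
\[
|A(X\cap X')|\ge|A(X)|+|A(X')|-|A(X\cup X')|\ge|X\cap X'|,
\]
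so $X\cap X'$ is tight. If tight sets exist, let $X^*$ be the smallest and put $A^*=A(X^*)$. Otherwise put $A^*=N$. Let $K$ be the set of outsiders in $A^*$. For every $k\in K$, the vector $\pi$ is slack for $R^0_{-k}$.

\begin{step}\label{s2}
There are arbitrarily small $\eps>0$ for which no agent in $K$ is favored at $R^\eps$.
\end{step}

\begin{proof}
By the maximality of $|F|$, it is enough to show that $(k,F',R^\eps_{-k})$ is a configuration for all $k\in K$. Condition (C1) is clear. Lemma~\ref{price} gives $\pi(R^0_{-k})\le\pi$, so (C2) holds at $\eps=0$. By continuity it holds for small $\eps$.

Suppose (C3) fails for $F'$ at a vector $p$. Since (C3) holds for $F$, the prices of $y$ and of some $x\in C$ lie in $\Omega$. The price of $x$ determines all prices in $C$ through the indifferences of the links. So $(x,p_x,p_y)$ determines $p_a$ and $p_b$, and $i$'s indifference then determines $\eps$. This excludes only finitely many values of $\eps$.
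\end{proof}

Take such an $\eps$ with $\eps<\Delta_a-\Delta_b$. At $R^\eps$, agent $i$ receives $a$. The agents in $F'$ therefore hold all objects of $C'$ except one, $w$, and $w\in B$.

\begin{step}\label{s3}
If $\eps$ is small enough, $w$ is held by an agent in $K$.
\end{step}

\begin{proof}
If there is no tight set, $K$ consists of all the outsiders, and the claim follows from NW. So suppose that $X^*$ exists, and let $k\in K$.

In a Walrasian assignment for $R_{-i}$ at $\pi$, the agents in $A^*\setminus\{i\}$ hold $X^*\setminus\{x\}$ for some $x\in X^*$. Since $\pi$ is slack for $R^0_{-k}$, the same objects can be given to the agents in $A^*\setminus\{k\}$ in accordance with their demands. So $\pi$ is also Walrasian for $R^0_{-k}$, and Lemma~\ref{price} gives $\pi(R^0_{-k})=\pi$. For small $\eps$, agent $k$ therefore demands only objects of $X^*$ at $\pi(R^\eps_{-k})$. She is not favored, so she receives one of them.

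The agents in $F'\cap A^*$ also receive objects of $X^*$. Hence $A^*$ holds all of $X^*$. Let $B^*\subseteq B\cap X^*$ be the set of objects that can be reached from $b$ along edges of agents in $F\cap A^*$. Exactly $|B^*|-1$ of these edges meet $B^*$, and $i$ holds $a\notin B^*$. So some object of $B^*$ is held by an agent in $K$. That object is $w$.
\end{proof}

\begin{step}
Completing the proof of Proposition~\ref{tree}.
\end{step}

\begin{proof}
Let $k\in K$ hold $w$, and put $p=\pi(R^\eps_{-k})$. Since $k$ is not favored, she pays $p_w$ and demands $w$ at $p$. The vector $\pi$ is feasible for $R^\eps$, so Lemma~\ref{dom} gives $p_w\le\pi_w$.

By slackness, some demand assignment for $R^\eps_{-k}$ at $p$ leaves $w$ unassigned. In it, the agents in $F'$ hold the endpoints farther from $w$, so $i$ holds $a$. Remove $i$ and give $w$ to $k$. This is a demand assignment for $R_{-i}$ at $p$ that leaves $a$ unassigned. By Lemma~\ref{price}, $p_a\ge\pi_a$.

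Agent $i$ is indifferent between $a$ and $b$ at $p$, and strictly prefers $b$ at $\pi$. Hence $p_b>\pi_b$. The links in $F$ are indifferent along their edges at both $p$ and $\pi$, so $p_z>\pi_z$ for all $z\in B$. In particular $p_w>\pi_w$, a contradiction.

Thus $(\pi,q)$ is uniform for every family in $\cR$. As $q\le\pi$ and $q\ne\pi$, it is a discount. Step~\ref{s1} gives $m\ge2$. If $m=2$, it also gives $F=\emptyset$. In that case the configuration we started from was already maximal, and its profile and favored agent were arbitrary.
\end{proof}

\subsection{An invisible discount gives another mechanism}

Suppose each agent's menu is a price vector that depends only on the other agents' preferences, and not on anyone's name. A mechanism that always gives each agent a best bundle from her menu is strategy-proof and satisfies IR, NS, and ETE. To obtain a desirable mechanism, we need only make these choices compatible and assign all the objects.

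\begin{prop}\label{build}
Let $m\ge2$ and $n\ge m+2$. Let $\cR$ contain a family $c$, and let $(p,q)$ be a discount invisible on $\cR$. If $m=2$, suppose also that three preferences in $\cR$ have demand set $L$ at $p$ and demand set $M$ at $q$. Then some desirable mechanism on $\cR^n$ is not an MWEP mechanism.
\end{prop}

\begin{proof}
By Lemma~\ref{uniform}, $c_a(p_a)-c_a(q_a)$ has a common value $\Delta>0$. We choose a set $\Theta$ of $n-1$ distinct preferences, of which $m+1$ are called \emph{marginal}. If $m=2$, the marginal preferences are the three given ones. If $m\ge3$, they have the forms $(v,c)$ in which $v_a=c_a(p_a)$ for all $a$, except that at most one of these values is halved. The other $n-m-2$ members of $\Theta$ have $v_a=c_a(p_a)-\eta$ for all $a$, with distinct $\eta\in(0,\Delta)$.

Every member of $\Theta$ demands $0$ at $p$ and demands at least two real objects at $q$. Any $m$ marginal preferences can be matched with $M$ in accordance with their demands at $p$. In particular, $p$ is Walrasian and slack for $\Theta$, so $\pi(\Theta)=p$.

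Give agent $i$ the menu $q$ if $R_{-i}$ lists the members of $\Theta$, and the menu $\pi(R_{-i})$ otherwise. If no $R_{-i}$ lists $\Theta$, choose an MWEP allocation. Any other profile consists of $\Theta$ and one more preference $R_*$. The one or two agents with preference $R_*$ have the menu $q$.

Let $k$ be any other agent. The profile $R_{-k}$ includes at least $m$ distinct marginal preferences besides the extra $R_*$, so $p$ is Walrasian for it. Thus $\pi(R_{-k})\ge p$, and $0$ is a best choice for $k$. If $y\in M$ and $D(R_*,p)\ne\{y\}$, then some demand assignment for $R_{-k}$ at $p$ leaves $y$ unassigned. Lemma~\ref{price} then gives $\pi_y(R_{-k})=p_y$. So $y$ is also a best choice for $k$ if she demands it at $p$.

If $R_*\notin\Theta$, give its holder an object of $D(R_*,q)$. When $D(R_*,p)=\{b\}$ with $b\in M$, choose $b$, as invisibility allows. If $R_*\in\Theta$, give its two holders distinct real objects of $D(R_*,q)$. In both cases, match the remaining real objects with other marginal agents who demand them at $p$, and give $0$ to everyone else.

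Every agent has a best choice from her menu, and every object is assigned. So the mechanism is desirable. When $R_*\in\Theta$, its holders are strictly better off than at $(0,0)$, which they are not under the MWEP mechanism.
\end{proof}

\subsection{Proofs of the theorems and corollaries}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f$ be a desirable mechanism on a domain that includes $\cR$, and suppose it is not an MWEP mechanism. By Lemma~\ref{menu}, some agent is favored at some profile. Proposition~\ref{tree} gives $m\ge2$ and a favored agent $i$ whose pair $(\pi,q)$ is a discount, uniform for every family in $\cR$. By Lemma~\ref{uniform}, (ii) fails. All real objects have positive prices in the Walrasian vector $\pi=\pi(R_{-i})$, so $n-1\ge m$. Lemma~\ref{count} then gives $n-1\ge m+1$, so (i) fails.

Now suppose that the domain is $\cR$ itself and $m=2$. By Lemma~\ref{count}, there are three agents other than $i$ who demand a real object at $\pi$. Let $l$ be any of them, and let $i$ report $R_l$. Then $i$ is strictly better off than she could be at the prices $\pi$, and by ETE so is $l$. Since $\pi(R_{-l})=\pi$, agent $l$ is favored too, and her discount is uniform by Proposition~\ref{tree}. Both agents therefore receive objects of $D(R_l,\pi)\cap M$, so $M\subseteq D(R_l,\pi)$.

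Every other agent receives $(0,0)$. She demands $0$ at $\pi$ by Lemma~\ref{dom}, and her preference differs from $R_l$ by ETE. Applying this to each of the three agents shows that they have distinct preferences, all with demand set $L$ at $\pi$. So (iii) fails.

Conversely, suppose (i), (ii), and (iii) all fail. Then $m\ge2$, $n\ge m+2$, and some discount $(p,q)$ is invisible. If $m=2$, we may choose it so that three preferences have demand set $L$ at $p$. By Lemma~\ref{uniform} and valuation-completeness, they have demand set $M$ at $q$. Proposition~\ref{build} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ties}]
The domain includes a valuation-complete domain, so Theorem~\ref{main} lets us assume $n>m$. By Lemma~\ref{menu}, some agent $i$ is favored at $R$. Fix a Walrasian assignment for $R_{-i}$ at $\pi=\pi(R_{-i})$. By Lemma~\ref{count}, some agent $l\ne i$ who is assigned $0$ also demands a real object $y$. So $V^{R_l}(y,(0,0))=\pi_y$. After $l$ is removed, $\pi$ remains Walrasian and slack. Lemma~\ref{price} gives $\pi=\pi(R_{N\setminus\{i,l\}})$.

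On $(\cR^Q)^n$, each of the finitely many resulting equations expresses one valuation as a continuous function of other valuations. Its solution set is closed and has measure zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{small}]
By Theorem~\ref{main}, we may assume $m\ge2$. A discount that is uniform for the quasilinear family has $p_a-q_a=\delta$ for all $a\in M$. For the family $c$ it then has $\Delta_1=\delta+h(p_1)-h(q_1)>\delta=\Delta_2$. So the valuation-complete domain formed by the two families satisfies (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{two}]
Let $p$ price every real object at $2$, and let $q$ price every real object at $1$.

(a) This discount is invisible on $\cR^Q$, so (ii) fails. At most one quasilinear preference has demand set $L$ at a given price vector, so (iii) holds when $m=2$.

(b) For $\kappa>0$, let $g(t)=t+\kappa(e^t-1)$. Since $g$ is strictly convex, the utility functions $v_a-g(t)$ on $L\times\mathbb R$, with $v_0=0$, have positive income effects. So $\cR^+$ contains a family, and uniqueness holds under (i).

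Let $R_i\in\cR^+$ and $D(R_i,p)=\{b\}$ with $b\in M$. For any other real object $a$, we have $(a,2)\,I_i\,(b,t')$ for some $t'>2$. Hence $(b,1)\,P_i\,(b,t'-1)\,P_i\,(a,1)$. So $(p,q)$ is invisible on $\cR^+$.

For $m=2$, take $v_1=v_2=g(2)$ for three values of $\kappa$. These preferences have demand set $L$ at $p$ and $M$ at $q$. They are distinct, because $s=-V^{R_i}(0,(1,0))$ satisfies $s-2=\kappa(e^2-2+e^{-s})$ and so determines $\kappa$. Thus Proposition~\ref{build} applies whenever (i) fails.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

\emph{The domain.} Let $c_1(t)=t/2$ and $c_a(t)=t$ for $a\ne1$. Let $\mathcal S$ contain one preference of each form $(v,c)$ with $v_2=\dots=v_m>2$, and put $\cR=\cR^Q\cup\mathcal S$. By Lemma~\ref{uniform}, an invisible discount must cut all prices of real objects by the same $\delta>0$. Take a member of $\mathcal S$ with large values for whom object 1 beats the next best choice by $\delta/4$ at the higher prices. She abandons object 1 at the lower prices. So no discount is invisible.

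\emph{The menus.} Let $p$ price every real object at $2$. Let $\Theta$ consist of the $m+1$ quasilinear preferences that value every real object at $2$, except at most one, which is valued at $1$. For $s\in[0,\frac12]$, let $\phi_i(s)=V^{R_i}(1,z)$, where $z$ is the best of $(0,0)$ and the bundles $(a,2-s)$ with $a\in M\setminus\{1\}$. The function $\phi_i$ is continuous and nonincreasing.

Call $R_i$ \emph{eager} if $\phi_i(0)>2$. Put $\sigma(g)=\min\{g-2,\frac12\}$. For an eager preference, let $g_i>2$ be the unique solution of $g=\phi_i(\sigma(g))$. If $R_{-i}$ consists of $\Theta$ and one eager preference $R_j$, offer $i$ object 1 at $g_j$ and every other real object at $2-\sigma(g_j)$. Otherwise offer her $\pi(R_{-i})$.

\emph{The allocation.} Where nobody has a special menu, use an MWEP allocation. Any other profile consists of $\Theta$, an eager $R_j$, and one more preference $R_i$. If both are eager, label them so that $g_j\ge g_i$. Give object 1 to $j$, and give $i$ a best choice from $L\setminus\{1\}$. If $R_i\in\Theta$, give $i$ and her twin distinct best objects from $M\setminus\{1\}$, which is possible because $m\ge4$.

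These are best choices from the full menus. If $R_i$ is not eager, then $\phi_i(\sigma(g_j))\le2<g_j$. Also, as in the proof of Proposition~\ref{build}, $j$'s menu is at least $p$ and prices object 1 at $2$. If both are eager, then
\[
\phi_j(\sigma(g_i))\ge g_j\ge g_i\ge\phi_i(\sigma(g_j)),
\]
which is what is required for both agents.

It remains to give the other objects to the members of $\Theta$ with ordinary menus. Let $k$ be one of them. Call $j$ \emph{low} if $\phi_j(0)<\phi_i(0)$, and call $i$ low otherwise. Let $D'$ be the low agent's set of best choices from $L\setminus\{1\}$ at $p$. Obtain $p'$ from $p$ by setting $p'_1=\max\{2,\min\{\phi_i(0),\phi_j(0)\}\}$. At $p'$, the low agent demands every object of $D'$, and the other one of $i$ and $j$ demands object 1. So $p'$ is Walrasian for $R_{-k}$, and $\pi(R_{-k})\ge p'$. By Lemma~\ref{price}, $\pi_y(R_{-k})=2$ for every $y\in M\setminus\{1\}$ with $D'\ne\{y\}$.

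We can therefore match the remaining objects with members of $\Theta$ as before, provided that $i$ can take $y$ whenever $D'=\{y\}$ for a real object $y$. In that case the low agent is quasilinear. If she is $i$, then $y$ is her best choice from $L\setminus\{1\}$. If she is $j$, then $\phi_j(s)=\phi_j(0)-s$. A quasilinear $R_i$ would satisfy $\phi_i(s)\ge\phi_i(0)-s>\phi_j(s)$ for all $s$, and hence $g_i>g_j$, contrary to the labeling. So $R_i\in\mathcal S$, and every object of $M\setminus\{1\}$ is best for $i$ within $L\setminus\{1\}$. In both cases $i$ can take $y$.

The mechanism is thus desirable. When $R_i\in\Theta$, agent $i$ is strictly better off than at $(0,0)$, although $\pi(R_{-i})\ge p$. So it is not an MWEP mechanism. \qed

\end{document}
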